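\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\title{The exact minimum of the expected longest common subsequence of random permutations invariant under conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kammoun showed that two independent random permutations of size $n$, both invariant under conjugation, have a longest common subsequence of expected length at least about $0.564\sqrt n$. Work of Dubach raises the constant to $2$. We find the exact minimum for every large $n$. It is attained when one permutation is the identity and the other is a uniform involution with at most one fixed point, and it equals $2\sqrt n+(\mu_4+o(1))n^{1/6}$, where $\mu_4\simeq-3.26$ is the mean of the GSE Tracy--Widom law. If the two laws are equal, the uniform law is optimal up to an additive $n^{o(1)}$. We also allow the second permutation to have an arbitrary law. In that case we obtain the sharp first-order lower bound and, if the first permutation has few cycles of length one or two, an approximation by the uniform case with error $n^{o(1)}$.
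\end{abstract}

\section{Introduction and main results}

We view a permutation $\sigma\in\Sn$ of $[n]=\{1,\dots,n\}$ as the word $\sigma(1)\dots\sigma(n)$. Write $\ell(\sigma)$ for the length of its longest increasing subsequence and $\#_k(\sigma)$ for its number of cycles of length $k$. The length of the longest common subsequence of two permutations is
\[
LCS(\sigma_1,\sigma_2)=\ell(\sigma_1^{-1}\sigma_2)=\ell(\sigma_2^{-1}\sigma_1).
\]
Throughout, $\sigma_{1,n}$ and $\sigma_{2,n}$ are independent random elements of $\Sn$. A random permutation is \emph{invariant under conjugation} if, given its cycle type, it is uniform on its conjugacy class.

Bukh and Zhou \cite{BZ} conjectured the bound $\E\,LCS(\sigma_{1,n},\sigma_{2,n})\ge\sqrt n$ for i.i.d.\ permutations, and Houdr\'e and Xu \cite{HX} proved the bound $n^{1/3}$. For two laws invariant under conjugation, not necessarily equal, Kammoun \cite[Theorem 1]{K1} proved
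\[
\liminf_{n\to\infty}\frac{\E\,LCS(\sigma_{1,n},\sigma_{2,n})}{\sqrt n}\ge 2\sqrt\theta\simeq0.564
\]
for an explicit $\theta$, and conjectured that the best constant is $2$. He later reached $2\sqrt{13}-6\simeq1.21$ \cite[Proposition 38]{K2}. The constant $2$ follows from a result of Dubach \cite[Corollary 2.4]{D}. All these bounds have an error $o(\sqrt n)$. Here we solve the minimization problem exactly for large $n$, and we then remove the hypothesis on one of the two laws.

Two reference values will appear. Let $\U_n$ be the mean of $\ell$ on $\Sn$. Let $\M_n$ be its mean on the class $\mathcal C_n$ of involutions with at most one fixed point, which is the class of the decreasing permutation. The variable $(\ell-2\sqrt n)/n^{1/6}$ converges, in law and with all moments, to the Tracy--Widom law $F_2$ on $\Sn$ \cite{BDJ}, and to the Tracy--Widom law $F_4$ on $\mathcal C_n$ along even $n$ \cite[Section 3]{BR2}. Lemma~\ref{lem:inv} below gives $\M_{2k-1}=\M_{2k}$. Hence
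\begin{equation}\label{eq:asym}
\U_n=2\sqrt n+(\mu_2+o(1))n^{1/6},\qquad \M_n=2\sqrt n+(\mu_4+o(1))n^{1/6},
\end{equation}
where $\mu_2\simeq-1.77$ and $\mu_4\simeq-3.26$ are the means of $F_2$ and $F_4$, normalized as in \cite{BR2}.

\subsection{LCS when both distributions are invariant under conjugation}

Let $q(\sigma)=n-\#_1(\sigma)-2\#_2(\sigma)$ be the number of points in cycles of length at least three.

\begin{theorem}\label{thm:min}
There exist $n_0$ and $c>0$ with the following property. If $n\ge n_0$ and both $\sigma_{1,n}$ and $\sigma_{2,n}$ are invariant under conjugation, then
\[
\E\,LCS(\sigma_{1,n},\sigma_{2,n})\ \ge\ \M_n+c\,n^{-5/6}\,\E\,q(\sigma_{1,n}^{-1}\sigma_{2,n}).
\]
Moreover, $\E\,LCS(\sigma_{1,n},\sigma_{2,n})=\M_n$ if and only if $\sigma_{1,n}^{-1}\sigma_{2,n}\in\mathcal C_n$ almost surely.
\end{theorem}

Thus the minimum over all such pairs of laws is exactly $\M_n$. It is attained by the identity and a uniform element of $\mathcal C_n$. We do not compute $n_0$, and we do not know whether $\M_n$ is the minimum for every $n$. The proof is in Subsection~\ref{ss:min}.

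For equal laws, the lower bound $(2-o(1))\sqrt n$ is \cite[Corollary 3]{K1}. The next result shows that in this case the minimum is $2\sqrt n+(\mu_2+o(1))n^{1/6}$. The two minimization problems therefore separate at the second order.

\begin{theorem}\label{thm:iid}
For every $\eta>0$ there exists $C$ such that, if $\sigma_{1,n}$ and $\sigma_{2,n}$ are i.i.d.\ and invariant under conjugation, then
\[
\E\,LCS(\sigma_{1,n},\sigma_{2,n})\ge \U_n-Cn^{\eta}.
\]
\end{theorem}

\subsection{LCS when only one distribution is invariant under conjugation}

We now let the law of $\sigma_{2,n}$ be arbitrary. In this setting, \cite[Theorem 4]{K1} gives a constant that depends on the total number of cycles of $\sigma_{1,n}$, and that equals $2$ when this number is $o(n)$. In fact only fixed points can lower the constant.

\begin{theorem}\label{thm:one}
There is an absolute constant $C$ such that, if $\sigma_{1,n}$ is invariant under conjugation and $n'=n-\#_1(\sigma_{1,n})$, then
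\[
\E\,LCS(\sigma_{1,n},\sigma_{2,n})\ge \E\big(2\sqrt{n'}-C(n')^{5/14}\big).
\]
\end{theorem}

The main term is sharp for every sequence of cycle types with $n'\to\infty$. Indeed, if $\sigma_{2,n}$ is the decreasing permutation, the expectation is $(2+o(1))\sqrt{n'}$ by \cite[Corollary 2.2]{D}. We expect that the exponent $5/14$ can be lowered to $1/6$, but we have not proved this in general. When there are few cycles of length one or two, much more is true.

\begin{theorem}\label{thm:comp}
Let $\upsilon_n$ be uniform on $\Sn$. For every $\eta>0$ there exists $C$ such that, if $\sigma_{1,n}$ is invariant under conjugation and $\varphi:\mathbb R\to\mathbb R$ is $1$-Lipschitz, then
\[
\big|\E\,\varphi(LCS(\sigma_{1,n},\sigma_{2,n}))-\E\,\varphi(\ell(\upsilon_n))\big|
\le C\,\E\,\#_1(\sigma_{1,n})+Cn^\eta\Big(1+\frac{\E\,\#_2(\sigma_{1,n})}{\sqrt n}\Big).
\]
\end{theorem}

Suppose that $\#_1(\sigma_{1,n})/n^{1/6}$ and $\#_2(\sigma_{1,n})/n^{2/3-\delta}$ tend to $0$ in probability for some $\delta>0$. Conditioning on the cycle type, we obtain that $(LCS-2\sqrt n)/n^{1/6}$ converges in law to $F_2$, whatever the law of $\sigma_{2,n}$. In \cite[Proposition 5]{K1} this requires $o(n^{1/6})$ cycles in total.

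Like \cite{K1}, we change the cycle type by merging cycles. There each merger costs $O(1)$. We show that a merger of cycles of length at least three costs only $n^{-1+o(1)}$ in expectation. As in Lindeberg's replacement method, the first-order terms cancel. The remainder is controlled by the size of the set of points that fit into an almost longest common subsequence.

\section{Proof of results}

\subsection{General tools}

The letters $c,C$ denote positive constants. They may depend on fixed parameters such as $s,\varepsilon,\eta$, but never on $n$, on a cycle type or on a permutation. We assume that $n$ is large; in statements with a constant $C$, small $n$ are absorbed in it.

For points of the plane, write $p\prec p'$ if both coordinates of $p$ are strictly smaller than those of $p'$. A \emph{chain} is a set totally ordered by $\prec$. Given a region $R$ and a finite set $\omega$, let $\ell_R(\omega)$ be the largest size of a chain in $\omega\cap R$.

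A set $Q\subset R$ is \emph{$s$-good} for $\omega$ if there is a chain $\gamma\subset\omega\cap R$ with $|\gamma|\ge\ell_R(\omega)-s$, each point of which precedes all of $Q$ or follows all of $Q$. Let $P_s(\omega)$ be the set of $z\in R$ such that $\{z\}$ is $s$-good. Adding a point outside $P_0(\omega)$ does not change $\ell_R(\omega)$. Removing a point shortens $\gamma$ by at most one, and adding a point raises $\ell_R$ by at most one. Therefore
\begin{equation}\label{eq:stab}
\text{a set that is $s$-good for $\omega$ is $(s+|\omega\triangle\omega'|)$-good for $\omega'$.}
\end{equation}

In the next lemma, $F$ is either $\varphi\circ\ell_R$ with $\varphi$ $1$-Lipschitz, or $\max(\ell_R,\ell_{R'})$. In the second case $P_s$ denotes the union of the sets defined by $R$ and $R'$. Put $D_zF(\omega)=F(\omega\cup\{z\})-F(\omega)$.

\begin{lemma}\label{lem:lin}
Let $A\subset B\subset\omega$ with $|B|\le6$. The quantity
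\[
F(\omega)-F(\omega\setminus A)-\sum_{z\in A}D_zF(\omega\setminus B)
\]
is at most $12$ in absolute value, and it vanishes unless two distinct points of $B$ lie in $P_6(\omega)$.
\end{lemma}

\begin{proof}
The bound follows from $|D_zF|\le1$. If $\omega\setminus B\subset\omega'\subset\omega$, then $P_0(\omega')\subset P_6(\omega)$ by \eqref{eq:stab}. So on such sets $\omega'$, the value of $F$ depends only on $\omega'\cap B\cap P_6(\omega)$. If it depends on the presence of at most one point, the quantity is zero.
\end{proof}

Fix $\tau\in\Sn$. A \emph{cell} is a pair $(u,v)\in[n]^2$, drawn at the point $(u,\tau^{-1}(v))$. Its \emph{endpoints} are $u$ and $v$, and it is a \emph{loop} if $u=v$. We identify a permutation $\sigma$ with its set of \emph{edges} $(u,\sigma(u))$. Its longest chain then has size $LCS(\sigma,\tau)$. A \emph{box} is a set of cells $X\times Y$, where $X$ and $\tau^{-1}(Y)$ are sets of consecutive integers. We call sets of either kind \emph{intervals}.

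Let $\sigma$ be uniform in a conjugacy class. All ordered $k$-tuples of cells with $2k$ distinct endpoints are equally likely to lie in $\sigma$, and at most $n(n-1)\cdots(n-k+1)$ of them do. For $k\le n/4$, each therefore has probability at most
\begin{equation}\label{eq:first}
\frac1{(n-k)(n-k-1)\cdots(n-2k+1)}\le\Big(\frac2n\Big)^k.
\end{equation}
An edge shares an endpoint with at most two others, so any $3k$ non-loop edges include $k$ with distinct endpoints. Let $S\subset[n]$ and $k=\lceil6\sqrt{|S|}\rceil$. A chain is determined by its two projections. Hence the probability that a chain of $\sigma$ has $3k$ non-loop edges starting in $S$ is at most
\begin{equation}\label{eq:chain}
\binom{|S|}k\binom nk\Big(\frac2n\Big)^k\le\Big(\frac{2e^2|S|}{k^2}\Big)^k\le2^{-k}.
\end{equation}
The same holds for edges ending in $S$. In particular, $\E\,LCS(\sigma,\tau)\le\#_1(\sigma)+C\sqrt n$.

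For a set $P$ of cells, let $N(P)$ be the sum, over all rows and columns, of the squared number of cells of $P$ in that row or column. Our main estimate is the following.

\begin{proposition}\label{prop:thin}
Let $\sigma$ be uniform in a conjugacy class of $\Sn$ with at most $3\sqrt n$ fixed points. Assume one of the following:
\begin{itemize}
\item[(A)] $\tau$ is arbitrary, $R$ is the set of all cells, and $\#_2(\sigma)\le n/8$;
\item[(B)] $\tau$ is the identity and $R=\{(u,v):u\le v\}$.
\end{itemize}
Then $\E\,N(P_s(\sigma))\le Cn^{2+\eta}$ for every integer $s\ge0$ and every $\eta>0$, with $C=C(s,\eta)$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:thin}}

We cover $P_s(\sigma)$ by dilates of good boxes, and then show that good boxes are rare. Fix $\varepsilon\in(0,1/10)$ and $b>0$. For cells $p\prec p'$, let $\Delta x$ and $\Delta y$ be the differences of their coordinates. Two edges $p\prec p'$ form a \emph{proper pair} if they are both loops, or if they have four distinct endpoints. A proper pair is \emph{close} if $\Delta x\Delta y\le n^{1-2\varepsilon}$.

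\begin{lemma}\label{lem:reg}
There exists $J=J(\varepsilon,b)$ such that the following hold with probability at least $1-n^{-b}$.
\begin{itemize}
\item[(R1)] Every interval $S$ with $|S|\ge n^{\varepsilon/2}$ contains at most $20\sqrt{|S|}$ fixed points, and every chain of $\sigma$ has at most $60\sqrt{|S|}$ edges with an endpoint in $S$.
\item[(R2)] Every box with at least $n^{1+\varepsilon/2}$ cells contains an edge.
\item[(R3)] Every box with at most $n^{1+\varepsilon}$ cells contains at most $n^{2\varepsilon}$ non-loop edges, and does not contain $J$ close pairs made of $2J$ distinct edges.
\end{itemize}
\end{lemma}

We call $\sigma$ \emph{regular} when these properties hold.

\begin{proof}
There are at most $n^4$ boxes or intervals, so we may treat one at a time.

(R1) The probability that $S$ contains $k=\lceil20\sqrt{|S|}\rceil$ fixed points is at most $\binom{|S|}k(3/\sqrt n)^k\le2^{-k}$. Non-loop edges are covered by \eqref{eq:chain}.

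(R2) Let the box be $X\times Y$, so that $|X|,|Y|\ge n^{\varepsilon/2}$. Since $\sigma^{-1}$ has the same law as $\sigma$, we may assume $|X|\le|Y|$. Choose $X'\subset X$ of size $\lfloor|X|/100\rfloor$ and put $k=\lceil|X'|/6\rceil$. By \eqref{eq:first}, the probability of $3k$ non-loop edges in $X'\times X'$ is at most $(2e|X'|^2/(kn))^k\le3^{-k}$. Outside this event, and under (R1), the set $T=\sigma(X')\setminus X'$ has at least $|X'|/4$ elements. Given its size, $T$ is a uniform subset of $[n]\setminus X'$, by invariance under conjugation. If that size is at least $|X'|/4$, then $T$ misses $Y$ with probability at most $\exp(-|X'||Y|/(8n))\le\exp(-cn^{\varepsilon/2})$.

(R3) With $k=\lfloor n^{2\varepsilon}/3\rfloor$, the first assertion fails with probability at most $(2en^\varepsilon/k)^k$.

For the second, take $J=6k$, where $k$ is now a large constant. Among $6k$ pairs there are $k$ pairs of loops or $5k$ pairs of non-loops. In the second case each pair shares an endpoint with at most four others, so $k$ of them have all their endpoints distinct. The box has at most $n^{1+\varepsilon}n^{1-2\varepsilon}(1+\log n)$ pairs of cells $p\prec p'$ with $\Delta x\Delta y\le n^{1-2\varepsilon}$. By \eqref{eq:first}, this case has probability at most $(4n^{-\varepsilon}(1+\log n))^k$.

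For the first case, note that each row and each column has one loop cell. So the box has at most $n^{(1+\varepsilon)/2}$ loop cells. Each is the lower cell of at most $2n^{1/2-\varepsilon}$ possible close pairs, because such a pair has $\min(\Delta x,\Delta y)\le n^{1/2-\varepsilon}$. This case has probability at most $(2n^{1-\varepsilon/2}\cdot9/n)^k$. A large enough $k$ concludes the proof.
\end{proof}

A box is \emph{dyadic} if both its projections in the plane have the form $\{(i-1)2^a+1,\dots,i2^a\}$. We call it \emph{admissible} if moreover its width $w$ and height $h$ satisfy
\[
w,h\ge n^\varepsilon/12,\qquad n^{1-2\varepsilon}/144\le wh\le n^{1+\varepsilon}.
\]

\begin{lemma}\label{lem:cover}
Let $\sigma$ be regular and $z\in P_s(\sigma)$. There is an admissible $(s+3)$-good box, of width $w$ and height $h$, within horizontal distance $n^{12\varepsilon}w$ and vertical distance $n^{12\varepsilon}h$ of $z$.
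\end{lemma}

\begin{proof}
For cells $p\prec p'$ of $R$, let $[p,p']$ be the box with corners $p$ and $p'$. By its \emph{quarter} we mean the set of cells strictly between $p$ and $p'$ that lie strictly to the left of and strictly above their midpoint. In both cases (A) and (B), the quarter is contained in $R$.

Let $\gamma$ be a chain witnessing $z\in P_s(\sigma)$. If $\gamma\cup\{p,p'\}$ is a chain and $[p,p']$ contains at most $i$ points of $\gamma$, then
\begin{equation}\label{eq:area}
|[p,p']|\le100(i+s+1)^2n^{1+\varepsilon/2}.
\end{equation}
Otherwise both sides of $[p,p']$ exceed $100(i+s+1)^2$, and its quarter contains $i+s+1$ boxes in increasing position, each with at least $n^{1+\varepsilon/2}$ cells. Each contains an edge by (R2). Substituting these edges for $\gamma\cap[p,p']$ gives a chain longer than $\ell_R(\sigma)$, a contradiction.

Similarly, (R2) in the quarter of the whole square gives $\ell_R(\sigma)\ge cn^{1/2-\varepsilon/4}$. So at least $m=\lceil n^{4\varepsilon}\rceil$ points of $\gamma$ lie on one side of $z$. Take the $m$ nearest on that side. By \eqref{eq:area}, they lie together with $z$ in a box $B_0$ with at most $n^{1+9\varepsilon}$ cells.

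Form $\lfloor m/(5J)\rfloor$ disjoint groups of $5J$ consecutive points among them. By \eqref{eq:area}, each group lies in a box with at most $n^{1+\varepsilon}$ cells. Five consecutive points include two loops or four non-loops, hence a proper pair. By (R3), each group therefore contains a pair $p\prec p'$ with $\Delta x\Delta y>n^{1-2\varepsilon}$ and with at most three points of $\gamma$ in between. Choose one such pair in each group.

A chosen pair with $\Delta y<n^\varepsilon$ has $\Delta x>n^{1-3\varepsilon}$, so there are at most $n^{3\varepsilon}$ of them. The same holds with $x$ and $y$ exchanged. Hence some chosen pair has $\Delta x,\Delta y\ge n^\varepsilon$. Its quarter contains a dyadic box $Q$ with $w\ge\Delta x/12$ and $h\ge\Delta y/12$. This box is admissible and $(s+3)$-good. Since $Q\subset B_0$, the width of $B_0$ is at most $n^{1+9\varepsilon}/h\le n^{12\varepsilon}w$. Likewise its height is at most $n^{12\varepsilon}h$.
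\end{proof}

A \emph{line} is the family of all admissible boxes with given width and height and with a given projection on one of the two axes. Fix a line, and let $K_s(\sigma)$ be the number of its boxes that are $s$-good.

\begin{lemma}\label{lem:switch}
For all integers $s\ge0$ and $k\ge1$ there exists $\beta=\beta(s,k)$, independent of $\varepsilon$, such that $\E\,K_s^k\le Cn^{\beta\varepsilon}$.
\end{lemma}

\begin{proof}
Take $b\ge k$ in Lemma~\ref{lem:reg}. Choose a multiple $r$ of $4$, depending only on $s$, with $r\ge2s+4$ and $2^{r+1}/(r/4)!\le1/4$. We prove that, for $0\le j<k$,
\begin{equation}\label{eq:rec}
\E\,K_s^{j+1}\le Cn^{4r\varepsilon}\,\E\,K_{s+16r}^{j}+1.
\end{equation}
The lemma follows by iteration. The proof is a switching argument: we plant $r$ increasing edges in a good box by conjugating $\sigma$.

\emph{The switching.} Let $\sigma$ be regular, and let $Q=X\times Y$ be an $s$-good box of the line, with witness $\gamma$. Take $2r$ consecutive intervals of length $\lfloor w/(2r)\rfloor$ in $X$, and call the odd-numbered ones $X_1,\dots,X_r$. Define $Y_1,\dots,Y_r$ in the same way. Call an edge \emph{usable} if its cycle has length at least three in case (A), or at least two in case (B). At least $n/2$ edges are usable.

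For $1\le i\le r$, choose independently and uniformly $u_i\in X_i$, $v_i\in Y_i$ and a usable edge $(a_i,b_i)$. Put $c_i=\sigma^{-1}(a_i)$ and $d_i=\sigma(b_i)$. The choice is \emph{successful} if:
\begin{itemize}
\item[(i)] the $3r$ sets $\{u_i\}$, $\{v_i\}$, $\{c_i,a_i,b_i,d_i\}$ are pairwise disjoint, and no $u_i,v_i,a_i,b_i$ is an endpoint of an edge of $\gamma$;
\item[(ii)] neither $\{(c_i,u_i):i\le r\}$ nor $\{(v_i,d_i):i\le r\}$ contains a chain of size $r/4$.
\end{itemize}
By (R1), applied to $X_i$, $Y_i$ and $[n]$, condition (i) has probability $1-o(1)$. The $c_i$ are i.i.d.\ and independent of the $u_i$, so $r/4$ given cells $(c_i,u_i)$ form a chain with probability at most $1/(r/4)!$. The same holds for the cells $(v_i,d_i)$. Thus (ii) fails with probability at most $1/4$, and there are at least $\frac12(nwh/(32r^2))^r$ successful choices.

For a successful choice, let $\rho$ be the product of the $2r$ transpositions $(u_i\ a_i)$ and $(v_i\ b_i)$, and put $\sigma'=\rho\sigma\rho$. Then $|\sigma\triangle\sigma'|\le16r$, so $K_s(\sigma)\le K_{s+16r}(\sigma')$ by \eqref{eq:stab}.

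Let $\omega$ be the set of edges of $\sigma'$ that lie in $R$ and have no endpoint among the $a_i,b_i$. It contains the chain $\gamma\cup\{(u_i,v_i):i\le r\}$, so $\ell_R(\omega)\ge\ell_R(\sigma)-s+r$. Every edge of $\omega\setminus\sigma$ has the form $(u_i,v_i)$, $(c_i,u_i)$ or $(v_i,d_i)$. Indeed, the only other candidate is $(v_i,u_i)$, which arises when $(a_i\ b_i)$ is a $2$-cycle. That happens only in case (B), where $(v_i,u_i)\notin R$.

By (ii), every longest chain of $\omega$ uses at least $r-s-r/2\ge2$ of the edges $(u_i,v_i)$. It therefore \emph{spans} $Q$, meaning that it has two points in $Q$ with $\Delta x\ge w/(4r)$ and $\Delta y\ge h/(4r)$. A chain spans at most $4r$ boxes of a line, because it visits them one after another and they share a projection.

\emph{Counting preimages.} Fix $\sigma'$. There are at most $n^{2r}$ possibilities for the $a_i,b_i$, and they determine $\omega$. Fixing one longest chain of $\omega$ leaves at most $4r$ possibilities for $Q$. The $(u_i,v_i)$ are non-loop edges of $\sigma'$ in $Q$. If a regular preimage exists, there are at most $n^{2\varepsilon}+8r$ such edges, by (R3). These data determine $\sigma$. Since $\sigma$ and $\sigma'$ are conjugate, counting switchings with weight $K_s(\sigma)^j$ gives
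\[
\frac12\Big(\frac{nwh}{32r^2}\Big)^r\,\E\big(K_s^{j+1}\mathbf 1_{\mathrm{regular}}\big)
\le 4r\,n^{2r}(n^{2\varepsilon}+8r)^r\,\E\,K_{s+16r}^j .
\]
We have $wh\ge n^{1-2\varepsilon}/144$, and irregular permutations contribute at most $n^{j+1-b}\le1$. This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Let $\Lambda$ be the maximum of $K_{s+3}$ over all lines. There are at most $n^2$ lines, so Lemma~\ref{lem:switch} gives $\E\Lambda^2\le Cn^{(4+2\beta\varepsilon)/k}$ with $\beta=\beta(s+3,k)$.

Let $\sigma$ be regular and put $t=n^{12\varepsilon}$. For each admissible shape $(w,h)$, let $P^{w,h}$ be the set of cells within horizontal distance $tw$ and vertical distance $th$ of an $(s+3)$-good dyadic box of that shape. A column contains at most $Ct^2\Lambda h$ cells of $P^{w,h}$. There are at most $\Lambda n/h$ such boxes, so $|P^{w,h}|\le Ct^2\Lambda nw$. Multiplying these two bounds, and arguing in the same way for rows, we get
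\[
N(P^{w,h})\le Ct^4\Lambda^2nwh\le C\Lambda^2n^{2+49\varepsilon}.
\]
By Lemma~\ref{lem:cover}, these $O(\log^2n)$ sets cover $P_s(\sigma)$. We always have $N(P_s(\sigma))\le2n^3$. Taking $b\ge3$ and using the Cauchy--Schwarz inequality, we obtain
\[
\E\,N(P_s(\sigma))\le C(\log n)^4\,n^{2+49\varepsilon+(4+2\beta\varepsilon)/k}.
\]
Choose first $k$ large, and then $\varepsilon$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}\label{ss:min}

We begin with involutions, where an exact comparison holds in every size. Let $\alpha(j,f)$ be the mean of $\ell$ over involutions with $j$ two-cycles and $f$ fixed points.

\begin{lemma}\label{lem:inv}
We have $\alpha(j,f)\ge\alpha(j+f,0)$, with equality for $f\le1$, and $\alpha(j,0)$ is strictly increasing in $j$. In particular, $\M_n=\alpha(\lceil n/2\rceil,0)$.
\end{lemma}

\begin{proof}
Fix $k\ge1$. Let $p(j,f)$ be the proportion of these involutions with $\ell\le k$. We claim that, for $j\ge1$,
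\begin{equation}\label{eq:id}
2j\,\big(p(j,f)-p(j-1,f+1)\big)=f(k-f+1)\,\big(p(j,f-1)-p(j,f)\big),
\end{equation}
where the right side is $0$ if $f=0$.

Put $n=2j+f$. Let $I_k(n,f)$ count involutions of $[n]$ with $f$ fixed points and $\ell\le k$. For $O$ in the orthogonal group $\mathrm O(k)$, write $E(z)=\det(1+zO)=\sum_f e_fz^f$. We use the following formula of Baik and Rains \cite{BR1}, in which $dO$ is the Haar probability measure:
\[
I_k(n,f)=\int_{\mathrm O(k)}e_f\,e_1^n\,dO.
\]
Let us recall why it holds. By the Robinson--Schensted correspondence and transposition, $I_k(n,f)$ counts standard tableaux of size $n$ with at most $k$ rows, exactly $f$ of them odd. Expand $e_1^n$ in Schur functions and multiply by $e_f$, which adds a vertical strip of size $f$. The integral of a Schur function with at most $k$ rows is $1$ if all rows are even, and $0$ otherwise \cite[Section VII.3]{Mac}. So a term contributes exactly when the strip is added to the odd rows.

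We now integrate by parts. Related differential identities for such integrals appear in \cite{AvM}. Let $A$ range over the matrices $E_{ab}-E_{ba}$ with $a<b$, where the $E_{ab}$ are the matrix units. Put $\partial_Ag(O)=\frac{d}{dt}g(Oe^{tA})|_{t=0}$.

The function $e_f$ is the character of the $f$-th exterior power. On a standard basis vector of that space, the square of the action of $A$ is $-1$ if exactly one of $a,b$ is among its indices, and $0$ otherwise. Hence $\sum_A\partial_A^2e_f=-f(k-f)e_f$. Next, the identity $\sum_A\operatorname{tr}(AB)\operatorname{tr}(AB')=\operatorname{tr}(BB'^{\,T})-\operatorname{tr}(BB')$ gives
\[
\sum_A\partial_AE(z)\,\partial_Ae_1=zE(z)\operatorname{tr}\big((1+zO)^{-1}(1-O^2)\big)=(kz-e_1)E(z)+(1-z^2)E'(z).
\]
The coefficient of $z^f$ is $(k-f+1)e_{f-1}-e_1e_f+(f+1)e_{f+1}$. Since $\sum_A\partial_A(e_1^n\,\partial_Ae_f)$ has integral zero,
\[
\big(f(k-f)+n\big)I_k(n,f)=n(k-f+1)I_k(n-1,f-1)+n(f+1)I_k(n-1,f+1).
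\]
Dividing by the size $n!/(2^jj!f!)$ of the class gives \eqref{eq:id}.

Deleting a uniformly chosen fixed point shows that $p(j,f-1)\ge p(j,f)$, and both vanish if $k<f-1$. So the right side of \eqref{eq:id} is nonnegative for every $k$. Hence $\alpha(j-1,f+1)\ge\alpha(j,f)$, with equality if $f=0$. Iterating gives the first assertion. Finally, deleting a uniformly chosen two-cycle never increases $\ell$, and it decreases $\ell$ for $2\,1\,4\,3\cdots$. So $\alpha(j,0)$ is strictly increasing.
\end{proof}

Now let $\sigma$ be uniform in a class with $f\le3\sqrt n$ fixed points, $j$ two-cycles and $q=n-f-2j\ge3$. We call its other cycles \emph{long}. Let $T^+=\{x\le y\}$ and $T^-=\{x\ge y\}$ be the two closed halves of $[0,1]^2$, and put
\[
F=\max(\ell_{T^+},\ell_{T^-}).
\]
Let $\omega^*$ be the union of the following independent pieces:
\begin{itemize}
\item[-] $f$ uniform points of the diagonal;
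\item[-] $j$ uniform points of $T^+$, together with their mirror images;
\item[-] $\lfloor q/2\rfloor$ \emph{free pairs}, each made of a uniform point of $T^+$ and an independent uniform point of $T^-$;
\item[-] one uniform point of the square, if $q$ is odd.
\end{itemize}

\begin{lemma}\label{lem:free}
For every $\eta>0$, $\ \E\,\ell(\sigma)\ge\E F(\omega^*)-Cqn^{-1+\eta}$.
\end{lemma}

\begin{proof}
We use the geometric construction of Dubach \cite{D}, which extends that of Baik and Rains for involutions. Given a permutation $G$ of a finite set and i.i.d.\ uniform labels $\xi_v\in[0,1]$, the points $(\xi_v,\xi_{G(v)})$ are ordered like the graph of a uniform permutation with the cycle type of $G$. If $G$ has the cycle type of $\sigma$, the mean of $F$ on this set is at most $\E\,\ell(\sigma)$.

We turn this set into $\omega^*$ in at most $q$ steps, of three kinds.
\begin{enumerate}
\item While there are two long cycles, merge them. This replaces edges $(a,a'),(b,b')$ by $(a,b'),(b,a')$.
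\item While the long cycle has length at least five, replace three consecutive edges $a\to b\to c\to d$ by the edge $a\to d$ and a free pair.
\item Replace the last long cycle by two free pairs if its length is four, and by a free pair and a uniform point of the square if its length is three.
\end{enumerate}

\emph{The sets $P_s$ stay thin.} For $P\subset[0,1]^2$, let $\mathcal N(P)$ be the integral of the squared length of its vertical sections, plus the same integral for its horizontal sections. Note that $\operatorname{area}(P)^2\le\mathcal N(P)$. We claim that every set $\omega$ met in the process satisfies
\begin{equation}\label{eq:cont}
\E\,\mathcal N(P_s(\omega))\le Cn^{-1+\eta}.
\end{equation}
By \eqref{eq:stab}, it suffices to treat the set before a step. Inside $T^+$, a free pair has the same law as a two-cycle. So $\omega\cap T^+$ is distributed as the upper half of the geometric construction of a permutation $\tilde\sigma$, uniform in a class of $\Sn$ with $f$ fixed points.

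Let $\kappa(x)$ be the number of labels at most $x$, or $1$ if there is none. If $(x,y)\in T^+$ is $s$-good for this upper half, then $(\kappa(x),\kappa(y))\in P_{s+2}(\tilde\sigma)$ in case (B): we only have to drop the points of the chain in that column and that row. The lengths of the fibres of $\kappa$ are independent of $\tilde\sigma$. Each is a uniform spacing or a sum of two, so a product of three of them has mean at most $Cn^{-3}$. Proposition~\ref{prop:thin} now bounds the contribution of $T^+$. The same argument applies to $T^-$ after reflection, which proves \eqref{eq:cont}.

\emph{One step.} A step replaces $A\subset\omega$ by a set $A'$ of the same size, giving $\omega'$. Let $B$ be the set of points of $\omega$ that share a label with a point of $A$, including $A$ itself. Put $B'=(B\setminus A)\cup A'$. Then $|B|=|B'|\le6$, $\omega\setminus A=\omega'\setminus A'$ and $\omega\setminus B=\omega'\setminus B'$.

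Every point of $A\cup A'$ is independent of $\omega\setminus B$. The laws of the points of $A$ add up to $|A|$ times the Lebesgue measure on the square, and so do those of $A'$. Hence
\[
\E\sum_{z\in A}D_zF(\omega\setminus B)=\E\sum_{z\in A'}D_zF(\omega'\setminus B').
\]

Let $z\ne z'$ be points of $B$. Remove from $\omega$ the points $z,z'$ and all points that share a label with them, and call the result $\omega_1$. At most six points are removed, so $P_6(\omega)\subset P_{12}(\omega_1)\subset P_{18}(\omega)$. The pair $(z,z')$ is independent of $\omega_1$. Neither point comes from a loop or a two-cycle. So either they are independent with densities at most $2$, or they are, in some order, $(\xi,\xi')$ and $(\xi',\xi'')$ with three independent labels. In both cases, using the Cauchy--Schwarz inequality,
\[
\Prob\big(z,z'\in P_6(\omega)\big)\le4\,\E\,\mathcal N(P_{12}(\omega_1))\le Cn^{-1+\eta}.
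\]
The same holds for $B'$ and $\omega'$. By Lemma~\ref{lem:lin}, each step changes $\E F$ by at most $Cn^{-1+\eta}$.
\end{proof}

The two halves of $\omega^*$ are no longer mirror images, and $F$ takes the better one. We now show that the resulting gain exceeds the error in Lemma~\ref{lem:free}.

\begin{lemma}\label{lem:gain}
$\E F(\omega^*)\ge\M_n+cqn^{-5/6}$.
\end{lemma}

\begin{proof}
Put $h=\lfloor q/2\rfloor\ge q/3$ and $m=j+h=n/2-O(\sqrt n)$. By symmetry, we may assume that the extra point, if there is one, lies in $T^+$. Let $L^\pm=\ell_{T^\pm}(\omega^*)$, and let $L$ be the value of $L^+$ without the extra point. Then
\[
\E F(\omega^*)=\E L^++\E(L^--L^+)_+ .
\]
The map $(x,y)\mapsto(\min(x,y),\max(x,y))$ preserves $\prec$, so an involution has a longest chain in $T^+$. Since $j+\lceil q/2\rceil+f\ge\lceil n/2\rceil$, Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:base}
\E L^+=\alpha(j+\lceil q/2\rceil,f)\ge\M_n .
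\end{equation}

Consider $f$ uniform points of the diagonal and $m$ uniform points of $T^+$. Let $d(r)$ be the mean absolute change of $\ell_{T^+}$ when $r$ of these $m$ points are resampled. Then $\E(L^--L)_+=d(h)/2$ and $L^--L\le h$.

Let $\zeta$ be the probability that the extra point makes $L^+>L$, given all other points; set $\zeta=0$ if $q$ is even. By \eqref{eq:stab} and \eqref{eq:cont}, $\E\zeta^2\le Cn^{-1+\eta}$. Therefore
\begin{equation}\label{eq:gain}
\E(L^--L^+)_+\ge\E\big((1-\zeta)(L^--L)_+\big)\ge\frac{d(h)}4-h\,\Prob(\zeta>\tfrac12)\ge\frac{d(h)}4-Cqn^{-1+\eta}.
\end{equation}

The triangle inequality gives $d(r+r')\le d(r)+d(r')$ for $r+r'\le m$. It also gives $d(r)\le2d(h)$ for $r\le h$: compare both configurations with a third one, in which $h$ points, including the $r$ that differ, are resampled. Hence $d(m)\le3(m/h)\,d(h)$.

Put $\delta=\alpha(m,f)-\alpha(m,0)\ge0$. Removing the diagonal points gives
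\[
d(m)\ge\E|\ell(\iota)-\ell(\iota')|-2\delta,
\]
where $\iota,\iota'$ are independent and uniform on $\mathcal C_{2m}$. Since $F_4$ is not a point mass, the first term is at least $4c_0n^{1/6}$ for an absolute constant $c_0>0$. There are two cases.
\begin{itemize}
\item[-] If $\delta\le c_0n^{1/6}$, then $d(h)\ge cqn^{-5/6}$. The lemma follows from \eqref{eq:base} and \eqref{eq:gain} with $\eta=1/12$.
\item[-] If $\delta>c_0n^{1/6}$, then $\E F(\omega^*)\ge\alpha(m,f)=\M_{2m}+\delta\ge\M_n+c_0n^{1/6}/2$ by \eqref{eq:asym}. This suffices because $q\le n$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
The permutation $\sigma=\sigma_{1,n}^{-1}\sigma_{2,n}$ is invariant under conjugation, so we may condition on its class. It suffices to show that $\E\,\ell(\sigma)\ge\M_n+cqn^{-5/6}$ for every class, and that $\E\,\ell(\sigma)>\M_n$ for every class other than $\mathcal C_n$.

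If $f>3\sqrt n$, both claims follow from $\ell(\sigma)\ge f$ and \eqref{eq:asym}. If $q=0$, Lemma~\ref{lem:inv} gives $\E\,\ell(\sigma)\ge\alpha((n+f)/2,0)\ge\M_n$, and the last inequality is strict when $f\ge2$. In the remaining case, combine Lemma~\ref{lem:gain} with Lemma~\ref{lem:free} for $\eta=1/12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp} and Theorem \ref{thm:iid}}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Condition on $\sigma_{2,n}=\tau$ and on the cycle type of $\sigma_{1,n}$, with $f$ fixed points and $j$ two-cycles. If $f>\sqrt n$ or $j>n/8$, the result follows from $\E\,LCS\le f+C\sqrt n$ and \eqref{eq:asym}. Assume that neither holds. Let $R$ be the set of all cells and $F=\varphi\circ\ell_R$.

For a fixed $G\in\Sn$, put $\omega_G=\pi G\pi^{-1}$ with $\pi$ uniform. An edge $e=(a,a')$ of $G$ becomes the edge $\pi e=(\pi(a),\pi(a'))$ of $\omega_G$. Suppose that $G$ has no fixed point and at most $n/8$ two-cycles. We claim that, for distinct edges $e,e'$ of $G$ that do not form a two-cycle,
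\begin{equation}\label{eq:two}
\Prob\big(\pi e\in P_6(\omega_G)\big)\le Cn^{-1/2+\eta},\qquad
\Prob\big(\pi e,\pi e'\in P_6(\omega_G)\big)\le Cn^{-1+\eta}.
\end{equation}

Let $V$ be the set of endpoints of $e$ and $e'$. Take a uniform permutation $\pi'$ and an independent uniform injection $\psi:V\to[n]$. Choose a permutation $\rho$, depending only on $\pi'|_V$ and $\psi$, that moves at most eight points and satisfies $\rho\pi'|_V=\psi$. Then $\pi=\rho\pi'$ is uniform. By \eqref{eq:stab}, $P_6(\omega_G)$ is contained in $P=P_{38}(\pi'G\pi'^{-1})$, which is independent of $\psi$.

Given $P$, the first probability in \eqref{eq:two} is at most $C|P|/n^2$. The second is at most $C|P|^2/n^4$ if $|V|=4$, and at most $CN(P)/n^3$ if $|V|=3$. Since $|P|^2\le nN(P)$, case (A) of Proposition~\ref{prop:thin} gives \eqref{eq:two}.

Start with $G$ in the class of $\sigma_{1,n}$. Merging two cycles replaces edges $(a,a'),(b,b')$ by $(a,b'),(b,a')$ and changes $F$ by at most $2$. First merge all fixed points into a longer cycle, at a total cost of at most $2f$. Then merge cycles until one is left. Consider one of these later mergers, from $G$ to $G'$.
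\begin{itemize}
\item[-] At most $j$ of them involve a two-cycle. The value of $F$ can change only if an old edge lies in $P_2(\omega_G)$ or a new edge lies in $P_2(\omega_{G'})$. By \eqref{eq:two}, $\E F$ changes by at most $Cn^{-1/2+\eta}$.
\item[-] For the others, apply Lemma~\ref{lem:lin} to $\omega_G$ and to $\omega_{G'}$. Take for $A$ the two exchanged edges, and for $B$ all edges with an endpoint in $\pi(\{a,a',b,b'\})$. The sets $\omega\setminus A$ and $\omega\setminus B$ are the same for $G$ and $G'$. Given the other values of $\pi$, the values at $a,a',b,b'$ are exchangeable, so the four terms $\E D_zF(\omega\setminus B)$ are equal. By \eqref{eq:two}, $\E F$ changes by at most $Cn^{-1+\eta}$.
\end{itemize}
So $\E F(\sigma_{1,n})$ is within $2f+Cn^\eta(1+j/\sqrt n)$ of the mean of $F$ over $n$-cycles.

A uniform permutation has at most $1+\log n$ cycles on average. Merging them shows that $\E F(\upsilon_n)$ is within $2(1+\log n)$ of the same mean. Finally $\tau^{-1}\upsilon_n$ is uniform, so $\E F(\upsilon_n)=\E\,\varphi(\ell(\upsilon_n))$.
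\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
If $\sigma$ is uniform in a class with $f$ fixed points and $j$ two-cycles, then
\begin{equation}\label{eq:class}
\E\,\ell(\sigma)\ge\U_n+(f-2\sqrt n)_+-Cn^\eta(1+j/\sqrt n).
\end{equation}
For $f\ge2\sqrt n$, this follows from $\ell(\sigma)\ge f$ and $\U_n\le2\sqrt n$. Otherwise, delete the fixed points and apply Theorem~\ref{thm:comp}. Deleting $f$ random entries from a uniform permutation shows that $\U_{n-f}\ge(1-f/n)\U_n\ge\U_n-4$, which gives \eqref{eq:class}.

We apply this to $\sigma=\sigma_{1,n}^{-1}\sigma_{2,n}$. Condition on the classes of the two factors, which have $f_1$ and $f_2$ fixed points. Common fixed points give $\E\,\#_1(\sigma)\ge f_1f_2/n$.

Put $p_i(a,b)=\Prob(\sigma_{i,n}(1)=a,\ \sigma_{i,n}(2)=b)$. For distinct $a,b\ge3$, invariance under conjugation gives
\[
p_i(1,2)\le\frac{f_i^2}{n^2},\qquad
p_i(2,1),\,p_i(1,a),\,p_i(a,2)\le\frac Cn,\qquad
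p_i(a,1),\,p_i(2,a),\,p_i(a,b)\le\frac C{n^2}.
\]
Hence
\[
\E\,\#_2(\sigma)=\binom n2\sum_{a\ne b}p_2(a,b)\,p_1(b,a)\le C\Big(1+\frac{f_1^2+f_2^2}n\Big).
\]

Now average over the two classes, and put $g=\E(f_1\mathbf 1_{f_1\ge2n^{3/4}})$. We have $\E f_1^2/n\le4\sqrt n+g$. Since $f_1$ and $f_2$ are i.i.d., we also have $\E(f_1f_2/n-2\sqrt n)_+\ge g^2/(2n)$. By \eqref{eq:class} and Jensen's inequality,
\[
\E\,LCS(\sigma_{1,n},\sigma_{2,n})\ge\U_n+\frac{g^2}{2n}-Cn^\eta\Big(1+\frac g{\sqrt n}\Big)\ge\U_n-C'n^{2\eta}.
\]
As $\eta$ is arbitrary, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

Condition on $\sigma_{2,n}$, and on the cycle type and the set of fixed points of $\sigma_{1,n}$. Delete these fixed letters from both words. It then suffices to prove $\E\,LCS(\sigma,\tau)\ge2\sqrt n-Cn^{5/14}$ for a fixed $\tau$ and for $\sigma$ uniform in a class without fixed points. As in \cite{D}, we use boxes in which $\sigma$ induces a uniform permutation. We find them by averaging over a shift.

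Let $A,B\subset[n]$ be disjoint sets of the same size $l$, and let $Z$ be the number of edges from $A$ to $B$. Given the sets of starting and ending points of these edges, the bijection between them is uniform, as one sees by conjugating with permutations of the ending points. So the longest chain in $A\times B$ has mean $\E\,\U_Z$.

Put $\mu=\E Z=l^2/(n-1)$. By \eqref{eq:first}, $\E Z^2\le\mu+(1+C/n)\mu^2$. The inequality $\sqrt t\ge(3t-t^2)/2$, applied to $t=Z/\mu$, gives $\E\sqrt Z\ge\sqrt\mu-C$ for $\mu\ge1$. For $\mu<1$ this bound is trivial. By \eqref{eq:asym}, $\U_k\ge2\sqrt k-Ck^{1/6}$ for all $k\ge0$. Therefore
\begin{equation}\label{eq:block}
\E\,\U_Z\ge\frac{2l}{\sqrt n}-C-C\Big(\frac{l^2}n\Big)^{1/6}.
\end{equation}

Let $m=\lfloor n^{1/7}\rfloor$, $K=m^2$ and $L=\lfloor n/K\rfloor$. For $i\le K$, put $X_i=\{(i-1)L+1,\dots,iL\}$ and $Y_i=\tau(X_i)$. The sets $X_i\cap Y_{i'}$ are pairwise disjoint, so some shift $0\le d<m$ satisfies
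\[
\sum_{i\le K-m}|X_i\cap Y_{i+d}|\le n/m.
\]
The sets $A_i=X_i\setminus Y_{i+d}$ and $B_i=Y_{i+d}\setminus X_i$ are disjoint and have a common size $l_i\le n/K$. Moreover $\sum_{i\le K-m}l_i\ge n-K-2n/m$. Chains in the sets $A_i\times B_i$ can be concatenated. Summing \eqref{eq:block} gives
\[
\E\,LCS(\sigma,\tau)\ge2\sqrt n-C\frac{\sqrt n}m-CK-Cn^{1/6}K^{2/3}\ge2\sqrt n-Cn^{5/14}.
\]
This completes the proof.\qed

\end{document}
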